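\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\begin{document}
\title{On the total rank of free complexes with finite length homology in dimension at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\leq 5$ containing a field. We show that a finite free complex over $R$ with nonzero homology of finite length has total rank at least $2^d$. When $R$ is Gorenstein, equality forces the complex to be a shifted free resolution. The inequality is known to fail for $d\geq 8$. The cases $d=6,7$ are not settled here.
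\end{abstract}

\section{Introduction}
For a module of finite length and finite projective dimension over a local ring $(R,\m,k)$ of dimension $d$, the Buchsbaum--Eisenbud--Horrocks conjecture predicts that the $i$th Betti number is at least $\binom{d}{i}$. Summing over $i$ gives the total rank conjecture, which is now a theorem for rings containing a field (\cite{Walker}, \cite{VW}). There is a version for complexes, called the generalized total rank conjecture (see \cite{ABI}, \cite{IW}, \cite{VandeBogert}). For a bounded complex $F$ of finitely generated free $R$-modules put
$$\beta(F):=\sum_i\dim_kH_i(F\otimes_Rk)\leq\sum_i\rank F_i.$$
The conjecture says that
\begin{align}\label{conj}
\beta(F)\geq 2^d
\end{align}
whenever $H(F)$ is nonzero and has finite length.

Avramov, Buchweitz and Iyengar \cite{ABI} proved linear lower bounds, in the wider setting of differential modules with a free flag. For regular rings containing a field their bounds give (\ref{conj}) when $d\leq3$. Iyengar and Walker \cite{IW} found counterexamples over regular rings of every dimension $d\geq8$ with residue characteristic different from $2$. VandeBogert \cite{VandeBogert} proved (\ref{conj}) for regular rings of characteristic $2$ in all dimensions. In other characteristics this leaves $4\leq d\leq7$, and I know of no treatment of these dimensions for arbitrary complexes. This paper deals with $d=4$ and $d=5$.

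\begin{theorem}\label{main}
Let $R$ be a Cohen--Macaulay local ring of dimension $1\leq d\leq5$ containing a field. Let $F$ be a bounded complex of finitely generated free $R$-modules with nonzero homology of finite length.

(i) We have $\beta(F)\geq2^d$.

(ii) If $R$ is Gorenstein and $F$ has homology in more than one degree, then $\beta(F)\geq c_d$, where
$$(c_1,c_2,c_3,c_4,c_5)=(4,6,12,20,34).$$
\end{theorem}

The constants $c_1,\dots,c_4$ are optimal. The proof is short and rests on known theorems. We apply the syzygy theorem of Evans and Griffith at both ends of $F$, as Avramov and Buchweitz \cite{AB} did for resolutions. For a resolution in dimension $5$ these estimates alone give $26$. The point is that any other minimal complex has at least one more differential, and that this raises the estimate to $32$. Resolutions are then covered by the total rank conjecture for modules.

This falls short of determining the dimensions in which (\ref{conj}) holds, since $d=6$ and $d=7$ remain open. The argument also needs the homological $\Z$-grading. It therefore does not apply to general differential modules, and it does not prove Halperin's toral rank conjecture in rank $4$ or $5$.

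\subsection{Summary of paper}
Section \ref{background} states the results we quote. Section \ref{ranks} bounds the ranks of the differentials near the two ends of a complex. In section \ref{mainproblem} we prove theorem \ref{main}, give examples, and apply the theorem to free abelian covers of finite CW complexes.

\subsection{Notation and conventions}
Throughout, $(R,\m,k)$ is a Noetherian Cohen--Macaulay local ring of dimension $d\geq1$ containing a field. Modules are finitely generated and complexes are homologically graded. We write $(-)^*=\Hom_R(-,R)$, and $\mu(M)$ is the minimal number of generators of $M$. A free complex is \textit{minimal} if all entries of its differentials lie in $\m$.

\section{Background on free complexes and syzygies}\label{background}
We use three results from the literature. The first is a special case of the acyclicity lemma.

\begin{prop}[Peskine--Szpiro \cite{PS}]\label{acyclicity}
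Let $0\to G_s\to\cdots\to G_0\to0$ be a complex of free $R$-modules with $s\leq d$. If $H_j(G)$ has finite length for all $j>0$, then $H_j(G)=0$ for all $j>0$.
\end{prop}

A module of finite projective dimension has a rank, equal to the alternating sum of the ranks in a finite free resolution.

\begin{prop}[Evans--Griffith \cite{EG}; see also \cite{BH}, section 9.5]\label{syzygy}
Let $G$ be the minimal free resolution of an $R$-module of finite projective dimension $s$. For $1\leq j\leq s-1$, the image of $G_j\to G_{j-1}$ has rank at least $j$.
\end{prop}

\begin{prop}[Walker \cite{Walker}, VandeBogert--Walker \cite{VW}]\label{trc}
If $G$ is a finite free resolution of a nonzero $R$-module of finite length, then $\beta(G)\geq2^d$.
\end{prop}

\section{Ranks of the differentials}\label{ranks}
\subsection{Setup}
A bounded free complex over $R$ is the direct sum of a minimal complex and a contractible one. Removing the contractible summand changes neither $\beta$ nor the homology. After a shift we may therefore assume that
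\begin{align}\label{F}
F=\big(0\to F_L\xrightarrow{\partial_L}F_{L-1}\to\cdots\to F_1\xrightarrow{\partial_1}F_0\to0\big)
\end{align}
is minimal, that $F_0\neq0\neq F_L$, and that $H(F)$ has finite length. By Nakayama's lemma $H_0(F)\neq0$.

At a prime $\mathfrak p\neq\m$ the complex $F_{\mathfrak p}$ is bounded, free and exact, hence split exact. So the image of $(\partial_i)_{\mathfrak p}$ is free of rank
$$r_i:=\rank F_{i-1}-\rank F_{i-2}+\cdots+(-1)^{i-1}\rank F_0.$$
Such primes exist because $d\geq1$. Putting $r_0=r_{L+1}=0$, we get
\begin{align}\label{sum}
\rank F_i=r_i+r_{i+1},\qquad \beta(F)=2\sum_{i=1}^Lr_i,\qquad r_1\geq1,\qquad r_L\geq1.
\end{align}

Let $F'$ be the dual complex, indexed by $F'_i=F_{L-i}^*$. It is minimal and split exact away from $\m$, so it satisfies the same assumptions as $F$. Its ranks are $r'_i=r_{L+1-i}$.

\begin{lemma}\label{length}
We have $L\geq d$. Equality holds if and only if $H_i(F)=0$ for all $i>0$.
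\end{lemma}
\begin{proof}
If $L\leq d$, then $H_i(F)=0$ for $i>0$ by proposition \ref{acyclicity}. Whenever this vanishing holds, $F$ is the minimal resolution of $H_0(F)$. That module has depth zero, so $L=d$ by the Auslander--Buchsbaum formula.
\end{proof}

\subsection{The two ends of the complex}
Although $F$ need not be a resolution, its first $d$ differentials are dual to one.

\begin{lemma}\label{ends}
For $2\leq i\leq d$ we have
$$r_i\geq d+1-i\qquad\text{and}\qquad r_{L+1-i}\geq d+1-i.$$
\end{lemma}
\begin{proof}
Consider the complex
$$G=\big(0\to F_0^*\xrightarrow{\partial_1^*}F_1^*\to\cdots\xrightarrow{\partial_d^*}F_d^*\to0\big),\qquad G_j=F_{d-j}^*.$$
For $j>0$ we have $H_j(G)=H^{d-j}(F^*)$, which has finite length. By proposition \ref{acyclicity}, $G$ resolves $H_0(G)$. It is minimal and $G_d\neq0$, so $H_0(G)$ has projective dimension $d$.

The map $G_j\to G_{j-1}$ is $\partial_{d+1-j}^*$. Localizing at a minimal prime shows that its image has rank $r_{d+1-j}$. Proposition \ref{syzygy} gives $r_{d+1-j}\geq j$ for $1\leq j\leq d-1$, which is the first inequality. The second is the first applied to $F'$.
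\end{proof}

The next lemma shows that these bounds cannot all be attained when $L=d+1$ and $d=5$.

\begin{lemma}\label{interaction}
Suppose that $R$ is Gorenstein, $d\geq3$ and $L=d+1$. If $r_1=r_L=1$ and $r_2=r_{L-1}=d-1$, then
$$r_3\geq\binom{d-1}{2}-1\qquad\text{and}\qquad r_{L-2}\geq\binom{d-1}{2}-1.$$
\end{lemma}
\begin{proof}
By (\ref{sum}), both $F$ and $F'$ end in a map $R^d\to R$ whose cokernel is nonzero and of finite length. The entries of these maps are systems of parameters $\mathbf x$ and $\mathbf y$. They are regular sequences because $R$ is Cohen--Macaulay.

Since $R$ is Gorenstein, $\Ext^p_R(-,R)$ vanishes on modules of finite length for $p\neq d$, and $\Ext^d_R(-,R)$ is a duality on such modules. The spectral sequence
$$\Ext^p_R(H_q(F),R)\Longrightarrow H^{p+q}(F^*)$$
therefore gives
$$\Ext^d_R(H_1(F),R)\cong H^{d+1}(F^*)=H_0(F')=R/(\mathbf y).$$
Dualizing again and computing with the Koszul complex, we find
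$$H_1(F)\cong\Ext^d_R(R/(\mathbf y),R)\cong R/(\mathbf y).$$
In particular $H_1(F)$ is cyclic.

The module $\ker\partial_1$ is minimally generated by the $\binom d2$ Koszul relations on $\mathbf x$. The exact sequence $F_2\to\ker\partial_1\to H_1(F)\to0$ now yields
$$\binom d2=\mu(\ker\partial_1)\leq\rank F_2+1=d+r_3.$$
As $\binom d2-d=\binom{d-1}2-1$, this is the first inequality. The hypotheses are symmetric in $F$ and $F'$, so the second follows too.
\end{proof}

\section{Main problem}\label{mainproblem}
\subsection{Main theorem}
\begin{proof}[Proof of theorem \ref{main}]
We may assume that $F$ is as in (\ref{F}). If $L=d$, then $F$ is a resolution by lemma \ref{length}. Part (i) is then proposition \ref{trc}, and part (ii) does not apply.

Assume from now on that $L\geq d+1$. Lemma \ref{ends} and (\ref{sum}) give the following estimates. In each row the listed indices are distinct, because $L\geq d+1$.
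$$\begin{array}{c|l|l|c}
d&\text{ranks}&\text{lower bounds}&\text{lower bound for }\beta(F)\\ \hline
1&r_1,\ r_L&1,1&4\\
2&r_1,\ r_2,\ r_L&1,1,1&6\\
3&r_1,\ r_2,\ r_{L-1},\ r_L&1,2,2,1&12\\
4&r_1,\ r_2,\ r_3,\ r_{L-1},\ r_L&1,3,2,3,1&20\\
5&r_1,\ r_2,\ r_3,\ r_{L-2},\ r_{L-1},\ r_L&1,4,3,3,4,1&32
\end{array}$$
This proves (i), and it proves (ii) for $d\leq4$.

Let $d=5$ and let $R$ be Gorenstein. Since $\beta(F)$ is even, it remains to exclude $\beta(F)=32$. If $L\geq7$, then $r_4$ is not among the ranks in the last row. We have $r_4\geq2$ by lemma \ref{ends}, so $\beta(F)\geq36$. If $L=6$ and $\beta(F)=32$, then
$$(r_1,\dots,r_6)=(1,4,3,3,4,1).$$
Lemma \ref{interaction} applies and gives $r_3\geq5$, a contradiction.
\end{proof}

The following examples are the low-dimensional cases of the construction in \cite{IW}.

\begin{ex}
Let $R$ be regular, so that $\Ext_R(k,k)$ is an exterior algebra $\Lambda$ on classes $e_1,\dots,e_d$ of degree one. A class $\omega\in\Lambda^2$ is represented by a chain map $K\to K[2]$, where $K$ is the Koszul resolution of $k$. Its cone $C$ has homology $k$ in two adjacent degrees. Applying $\Hom_R(-,k)$ gives
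$$\beta(C)=2^{d+1}-2\dim_k(\omega\Lambda).$$
For $d=2,3$ take $\omega=e_1e_2$. Then $\dim_k(\omega\Lambda)=1,2$ and $\beta(C)=6,12$. For $d=4,5$ take $\omega=e_1e_2+e_3e_4$. Then $\dim_k(\omega\Lambda)=6,12$ and $\beta(C)=20,40$. For $d=1$ we have $\beta(K\oplus K[1])=4$. So $c_1,\dots,c_4$ are optimal, and the optimal constant for $d=5$ lies between $34$ and $40$.
\end{ex}

\begin{rmk}
For $d=6$ and $L\geq12$, lemma \ref{ends} gives
$$\beta(F)\geq4(1+5+4+3+2+1)=64.$$
A counterexample to (\ref{conj}) in dimension $6$ would therefore have $7\leq L\leq11$.
\end{rmk}

\subsection{Free abelian covers}
The next statement applies, for example, to a closed manifold which fibers over the torus $T^d$ with connected fiber.

\begin{cor}
Let $Y$ be a connected finite CW complex, $k$ a field, and $\widetilde Y\to Y$ a connected Galois cover with group $\Z^d$, where $1\leq d\leq5$. If $H_*(\widetilde Y;k)$ is finite dimensional, then
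$$\sum_i\dim_kH_i(Y;k)\geq2^d.$$
More precisely, either $\dim_kH_i(Y;k)=\binom di$ for all $i$, or this sum is at least $c_d$.
\end{cor}
\begin{proof}
Let $R$ be the localization of $k[\Z^d]$ at the augmentation ideal. It is a regular local ring of dimension $d$. Let $F$ be the corresponding localization of the cellular chain complex of $\widetilde Y$. This is a bounded free complex, and $F\otimes_Rk$ is the cellular chain complex of $Y$.

The homology of $F$ is a localization of $H_*(\widetilde Y;k)$. So it has finite length, and $H_0(F)=k$. If there is no other homology, then $H_i(Y;k)=\Tor^R_i(k,k)$ has dimension $\binom di$. Otherwise theorem \ref{main}(ii) gives $\beta(F)\geq c_d>2^d$.
\end{proof}

Some bound on $d$ is needed here. The nine-dimensional Heisenberg nilmanifold is a circle bundle over $T^8$ with symplectic Euler class. By the Gysin sequence its rational Betti numbers add up to $2(1+8+27+48+42)=252<2^8$.

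\end{document}
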